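\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}
\newcommand{\ket}[1]{\ensuremath{\left|{#1}\right\rangle}}
\newcommand{\bra}[1]{\ensuremath{\left\langle{#1}\right|}}
\newcommand{\oper}[1]{\mathsf{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Linear-optical two-photon gates for spatial continuous variables and their optimal photon cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous variable quantum computation with the transverse position and momentum of single photons requires a two-photon gate, for which a weak optical nonlinearity has been proposed. Here we construct the controlled-phase gate from passive linear optics, photon counting and an entangled ancilla, and determine how many ancilla photons it takes. For inputs with $d$ resolvable modes, $N$ ancilla photons give a deterministic gate with error $O(d^2/N^2)$. Conversely, every linear-optical implementation has fidelity at most $2(N+1)/d$, however small its success probability. At fixed accuracy, the cost of the gate is thus proportional to the phase-space area occupied by the inputs. For one-way computation we give a fixed interferometer that fuses two $d$-mode photons with failure probability at most $8d\ln(d+1)/N$, and prove that none fails with probability below $\min\{1,(d-1)/(N+2)\}$. For qubits, this shows that the Bell measurements of Grice are optimal among all fixed interferometers.
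\end{abstract}

\maketitle

\section{Introduction}

A quantum computer can operate on continuous variables (CV) instead of qubits, in either the circuit model \cite{lloyd99} or the one-way model \cite{menicucci06}. The variables need not be field quadratures. Tasca \emph{et al.} \cite{tasca11} proposed the transverse position and momentum of single photons, and showed that lenses and spatial light modulators provide every single-photon gate, including the non-Gaussian ones. A parallel scheme exists for time and frequency \cite{fabre22}.

The difficulty with these degrees of freedom (DOF) is the two-photon gate. The four-wave mixing process of Ref.~\cite{tasca11} has two drawbacks, both noted there: (a) its efficiency is very low; (b) it entangles the photons, but it is not a controlled-phase gate. That work suggested that linear optics and post-selection might replace the nonlinearity, without giving a construction.

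Since then, entangling operations on photons with $d$ modes have been studied extensively. There are probabilistic linear-optical gates and sources \cite{gao20,paesani21}, and a heralded phase-flip gate has been demonstrated with spatial modes \cite{liu26}. To approach unit probability, one can apply the teleportation of Knill, Laflamme and Milburn (KLM) \cite{klm01} to every mode, as was done for two modes in Ref.~\cite{pitkanen11}. If all $d$ teleportations are to succeed, this takes of order $d^2$ ancilla photons.

The best understood operation is fusion, the projection of two photons onto a maximally entangled state by a fixed interferometer and photon counters. It requires $N\geq d-2$ ancilla photons \cite{calsamiglia02,rimock25}. The best known schemes use about this number and succeed with probability about $2/d^2$ \cite{bharos25,ustun25}. Probabilities near one have been reached by keeping only a two-dimensional subspace \cite{yamazaki25}. Very recently, \"Ust\"un and Gullans \cite{ustun26} proved the upper bound $1/d$ for $N=d-2$, and left larger ancillas open. For qubits the optimum is $1/2$ when $N=0$ \cite{calsamiglia01}, and Grice \cite{grice11} reached $1-1/(N+2)$ when $N+2$ is a power of two. To our knowledge, the optimality of this value has been proved only for interferometers that preserve polarization \cite{olivo18}.

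In this paper we complete the gate set of Ref.~\cite{tasca11} without a nonlinear medium, and find the cost of doing so. We show that: (i) the CV controlled-phase gate can be performed deterministically, to any fixed accuracy, with a number of ancilla photons linear in the phase-space area of the inputs; (ii) on $d$ modes, with $d$ a square, an exact heralded gate with any fixed success probability below one takes $O(d)$ photons; (iii) both linear scalings are optimal, even if feed forward and post-selection are allowed; (iv) when $N$ is a multiple of $2d$, the least failure probability $\epsilon$ of fusion obeys
\begin{equation}
\frac{d-1}{N+2}\leq \epsilon\leq \frac{8d\ln(d+1)}{N}.
\label{eq:summary}
\end{equation}
The lower bound holds for every $N\geq d-2$. It contains the bounds of Refs.~\cite{ustun26,calsamiglia01} as special cases, and is attained by the scheme of Ref.~\cite{grice11}.

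Our constructions rest on gate teleportation \cite{gottesman99} with the KLM multiport. The savings come from the choice of ancilla and from the fact that the $d$ modes share a single photon. Throughout, the optical elements, sources and counters are ideal, and $N$ is the number of photons in the ancilla state, which is prepared offline.

Section \ref{sec:form} reduces the CV gate to a finite number of modes. The gates are built in section \ref{sec:gates}, and the lower bounds are derived in section \ref{sec:bounds}. Section \ref{sec:cluster} treats cluster states and fusion, and section \ref{sec:conc} discusses what remains open.

\section{Operator formalism for a finite number of spatial modes}
\label{sec:form}

As in Ref.~\cite{tasca11}, one transverse direction of a paraxial photon is described by dimensionless operators with $[\oper{x},\oper{p}]=i$. The single-photon gates of that work become universal \cite{lloyd99} when supplemented with
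\begin{equation}
\oper{CZ}=\exp(i\oper{x}_1\oper{x}_2).
\end{equation}
We consider input states, possibly entangled with other systems, for which each photon satisfies
\begin{equation}
\langle \oper{x}^2+\oper{p}^2\rangle\leq W .
\label{eq:W}
\end{equation}
The parameter $W\geq1$ measures the occupied area of phase space, and plays the role of an energy constraint. The \emph{error} $\delta$ of a gate is the largest trace distance $\frac12\|\rho-\rho_{\rm ideal}\|_1$ between its output and the ideal one, over the allowed inputs. It suffices to consider pure inputs $\ket{\Psi}$.

Let us divide the transverse axis into pixels of width $h=\sqrt{2\pi/d}$, centered at $\xi_j=h[j-(d-1)/2]$ for integer $j$. The pixels $j=0,\dots,d-1$ cover the window $|x|\leq L$, where $L=\sqrt{\pi d/2}=\pi/h$. Let $\ket{j}$ be the state with a uniform wave function on pixel $j$. These $d$ states span a space $\mathcal{H}_d$, with projector $\Pi$. On two such spaces we define
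\begin{equation}
\oper{G}_\Phi\ket{j,l}=e^{i\Phi_{jl}}\ket{j,l}
\end{equation}
for any real matrix $\Phi$, and write $\oper{G}$ when $\Phi_{jl}=\xi_j\xi_l$. Up to single-photon phases, $\oper{G}$ is the usual qudit gate with $\Phi_{jl}=2\pi jl/d$.

We will now show that a spatial filter $\Pi$ on each photon, followed by $\oper{G}$, approximates $\oper{CZ}$. The weight of a wave function $\psi$ outside the window is at most $\langle\oper{x}^2\rangle/L^2$. On each pixel, the Poincar\'e inequality bounds $\int|\psi-\psi_{\rm mean}|^2$ by $(h/\pi)^2\int|\psi'|^2$. Thus, for either photon,
\begin{equation}
\|(1-\Pi)\Psi\|^2\leq W/L^2\equiv\eta^2 .
\label{eq:filter}
\end{equation}
Let $\bar{\oper{x}}$ be the position rounded to the nearest $\xi_j$. The unitary $\bar{\oper{U}}=\exp(i\bar{\oper{x}}_1\bar{\oper{x}}_2)$ equals $\oper{G}$ on the filtered states. By Eq.~\eqref{eq:filter}, the actual output has fidelity at least $\|\Pi_1\Pi_2\Psi\|^4\geq1-4\eta^2$ with $\bar{\oper{U}}\ket{\Psi}$, and so lies within trace distance $2\eta$ of it. Note that photons rejected by the filter are counted as errors. Next, $|x_1x_2-\bar{x}_1\bar{x}_2|\leq h(|x_1|+|x_2|)/2+h^2/4$ gives
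\begin{equation}
\|(\oper{CZ}-\bar{\oper{U}})\Psi\|\leq h\sqrt{W}+\frac{h^2}{4}\leq\pi\eta+\frac{\pi^2\eta^2}{4}.
\end{equation}
The two contributions add up to less than $6\eta$ if $\eta\leq1/6$, and otherwise the bound $6\eta$ is trivial. The error due to the pixels is therefore
\begin{equation}
\delta_{\rm pix}\leq 6\eta\leq5\sqrt{W/d}.
\label{eq:pix}
\end{equation}

\section{Two-photon gates}
\label{sec:gates}

We now implement $\oper{G}_\Phi$. We allow any passive transformation of finitely many modes \cite{reck94}, photon counting and feed forward. All of our gates use the same optical system, which we describe first.

\subsection{Multiport system}
\label{sec:multiport}

Consider one pixel of one input beam, and call its mode $A_0$. Following KLM \cite{klm01}, we attach to it $n$ ancilla photons in modes $A_1,\dots,A_n$ and $B_1,\dots,B_n$. For $0\leq s\leq n$, let $\ket{s}_{AB}$ have one photon in each $A_t$ with $t\leq s$, and one in each $B_t$ with $t>s$. The modes $A_0,\dots,A_n$ enter the Fourier multiport
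\begin{equation}
\oper{a}_t^\dagger\rightarrow\frac{1}{\sqrt{n+1}}\sum_{k=0}^{n}\zeta^{tk}\oper{a}_k^\dagger,\qquad \zeta=e^{2\pi i/(n+1)},
\end{equation}
and $r_k$ photons are counted at output $k$. The multiport is the same for all pixels, so it can be a network of beam splitters acting on $n+1$ whole beams, which are then imaged onto detector arrays.

Let $m=\sum_kr_k$, and suppose that $1\leq m\leq n$. If the pixel was empty, then $s=m$ and the detected photons came from $A_1,\dots,A_m$. Call the amplitude of the pattern $f(r)$, so that $\sum_r|f(r)|^2=1$ at fixed $m$. If the pixel was occupied, then $s=m-1$ and they came from $A_0,\dots,A_{m-1}$. These configurations differ by a cyclic shift, which multiplies each output operator $\oper{a}_k^\dagger$ by $\zeta^{-k}$. The second amplitude is thus $f(r)\zeta^{-\sum_kkr_k}$.

Mode $B_m$ holds a photon exactly when the pixel did, while the other $B$ modes are in the same state in both cases. We route $B_m$ to the output pixel, undo the known phase and discard the other modes. If $m=0$, the pixel was empty and we leave the output pixel empty. If $m=n+1$, the gate fails.

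For the two input photons we use the ancilla
\begin{equation}
\ket{\chi}=\sum_{\bm{s},\bm{s}'}C(\bm{s})C(\bm{s}')\,e^{i\bm{s}\cdot\Phi\bm{s}'}\ket{\bm{s}}_{AB}\ket{\bm{s}'}_{A'B'},
\label{eq:ancilla}
\end{equation}
where $\bm{s}=(s_0,\dots,s_{d-1})$ and $C(\bm{s})=\prod_jc_{s_j}$. The real amplitudes $c_0,\dots,c_n$ are normalized, and $c_{-1}=0$. This state contains
\begin{equation}
N=2dn
\end{equation}
photons. Let $\bm{m}$ and $\bm{m}'$ list the totals counted in the pixels of the two beams. The input term $\ket{j,l}$ contributes only through $\bm{s}=\bm{m}-\bm{e}_j$ and $\bm{s}'=\bm{m}'-\bm{e}_l$, where $\bm{e}_j$ is a unit vector. It acquires the phase
\begin{equation}
\bm{m}\cdot\Phi\bm{m}'-(\Phi\bm{m}')_j-(\Phi^T\bm{m})_l+\Phi_{jl}.
\label{eq:phase}
\end{equation}
The first term is global. The next two are known single-photon phases, which a spatial light modulator removes. The last is the desired gate. Summing over the patterns with given totals, we find that the outcome $\bm{m},\bm{m}'\in\{0,\dots,n\}^d$ applies the Kraus operator
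\begin{equation}
\oper{G}_\Phi(\oper{K}_{\bm{m}}\otimes\oper{K}_{\bm{m}'}),\quad
\oper{K}_{\bm{m}}=\sum_jC(\bm{m}-\bm{e}_j)\ket{j}\bra{j}.
\label{eq:kraus}
\end{equation}

\subsection{Deterministic gate}

Franson \emph{et al.} \cite{franson02} showed that tapered amplitudes teleport one mode with error $O(1/n^2)$. We will see that, for a single photon, this error does not accumulate over the pixels. We take the sine profile familiar from phase estimation \cite{berry00},
\begin{equation}
c_s=\sqrt{\frac{2}{n+1}}\,\sin\frac{\pi(s+1)}{n+1}.
\end{equation}
Since $c_n=0$, the count $n+1$ never occurs, and we accept every outcome. For $0\leq s<n$ we have $c_{s-1}+c_{s+1}=2\gamma c_s$, where $\gamma=\cos[\pi/(n+1)]$, and hence $\sum_sc_sc_{s-1}=\gamma$. The sum $\sum_{\bm{m}}C(\bm{m}-\bm{e}_j)C(\bm{m}-\bm{e}_k)$ factorizes over the pixels. It equals $1$ for $j=k$ and $\gamma^2$ for $j\neq k$, since every other pixel contributes a factor of one. Thus,
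\begin{equation}
\sum_{\bm{m}}\oper{K}_{\bm{m}}\rho\oper{K}_{\bm{m}}^\dagger=\gamma^2\rho+(1-\gamma^2)\sum_j\rho_{jj}\ket{j}\bra{j}.
\label{eq:dephase}
\end{equation}
The two-photon channel is then a mixture in which the ideal gate has weight $\gamma^4$. Its error on $\mathcal{H}_d\otimes\mathcal{H}_d$ is at most
\begin{equation}
1-\gamma^4\leq\frac{2\pi^2}{(n+1)^2}\leq\frac{8\pi^2d^2}{N^2}.
\label{eq:deterr}
\end{equation}

Adding Eq.~\eqref{eq:pix}, we see that $d=\lceil100W/\delta^2\rceil$ and $n=\lceil2\pi/\sqrt{\delta}\rceil$ implement $\oper{CZ}$ with error at most $\delta$, without post-selection, using
\begin{equation}
N=O(W\delta^{-5/2})
\label{eq:cvupper}
\end{equation}
ancilla photons. In a circuit these errors at most add. This follows by replacing the ideal gates one at a time, starting from the last, so that Eq.~\eqref{eq:W} need only hold for the states of the ideal circuit.

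\subsection{Exact heralded gate}
\label{sec:exact}

One may prefer a gate that is exact whenever it reports success. Let us accept only the outcomes in which all totals lie between $1$ and $n$. With the uniform amplitudes of KLM, the success probability is $[n/(n+1)]^{2d}$, which forces $N$ to grow as $d^2$. However, the two ways of failing are not equally important. Any of the $d-1$ empty pixels can give the count $0$, while only the occupied one can give $n+1$. We therefore tilt the amplitudes towards large $s$:
\begin{equation}
c_s^2=\frac{(1-q)q^{n-s}}{1-q^{n+1}},\qquad q=(d+1)^{-1/n}.
\label{eq:tilt}
\end{equation}
Now $c_{s-1}=\sqrt{q}\,c_s$ for $1\leq s\leq n$. For every accepted outcome, $\oper{K}_{\bm{m}}$ is $\sqrt{q}\,C(\bm{m})$ times the identity, and the gate is exactly $\oper{G}_\Phi$. Each photon is accepted with probability $q(1-c_0^2)^d$, and $1-c_0^2=d/(d+1-q)$. For every input, the success probability is
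\begin{equation}
P=q^2\left(1+\frac{1-q}{d}\right)^{-2d}\geq q^2e^{-2(1-q)}.
\label{eq:P}
\end{equation}
Using $e^{q-1}\geq q$, we obtain
\begin{equation}
P\geq(d+1)^{-4/n}\geq1-\frac{8d\ln(d+1)}{N}.
\label{eq:Pbound}
\end{equation}
For example, $d=255$ and $n=8$ give $q=1/2$ and $P>0.09$. The uniform amplitudes, with the same number of photons, give less than $10^{-26}$.

\subsection{Exact gate with a linear number of photons}
\label{sec:linear}

The logarithm in Eq.~\eqref{eq:Pbound} arises because no pixel may give the count $0$. For the gate $\oper{G}$ it can be removed, by spreading the photon over redundant modes so that a few may be lost. The redundancy is that of erasure-robust frames \cite{fickus12}, and the final filter is of the type used in Ref.~\cite{ustun25}.

Let $d=b^2$, and write $j=bj_1+j_0$ and $l=bl_1+l_0$ in base $b$. Then
\begin{equation}
e^{2\pi ijl/d}=e^{2\pi ij_1l_0/b}\,e^{2\pi ij_0l_1/b}\,e^{2\pi ij_0l_0/d}.
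\end{equation}
We apply the three factors in turn. Each depends on one digit of each photon, and this digit sorts the modes into $b$ blocks of $b$ modes. We spread every block over $b(n+1)$ modes with an isometry $\oper{V}$. We then apply the multiport system to all $d(n+1)$ modes of each photon, with uniform $c_s$ and with $\Phi$ constant on each pair of blocks. We accept if no total equals $n+1$.

By Eq.~\eqref{eq:kraus}, $\oper{K}_{\bm{m}}$ is a constant times the projector that deletes the modes with count $0$, and the squares of these equal constants sum to one. Let $\oper{R}_\beta$ project onto the deleted modes of block $\beta$. This block has undergone $\oper{T}_\beta=(1-\oper{R}_\beta)\oper{V}$, where
\begin{equation}
\oper{T}_\beta^\dagger\oper{T}_\beta\geq\lambda\equiv1-\max_{\beta'}\|\oper{R}_{\beta'}\oper{V}\|^2 .
\end{equation}
If $\lambda>0$, the map $\sqrt{\lambda}(\oper{T}_\beta^\dagger\oper{T}_\beta)^{-1}\oper{T}_\beta^\dagger$ has norm at most one. It is therefore realized by an interferometer whose spare outputs are found empty. It preserves the block phases and restores every block with the same amplitude $\sqrt{\lambda}$. The factor has then been applied exactly. Each photon succeeds with probability $\E\lambda$, where the average is over independent deletions of the modes, each with probability $1/(n+1)$.

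It remains to find a good $\oper{V}$. We use the following standard facts about a $\kappa\times b$ matrix of independent standard real Gaussians. Its norm has mean at most $\sqrt{\kappa}+\sqrt{b}$, and for $\kappa\geq b$ its least singular value has mean at least $\sqrt{\kappa}-\sqrt{b}$ \cite{vershynin10}. The norm has variance at most one, by the Gaussian Poincar\'e inequality \cite{boucheron13}.

Let $\oper{X}=\oper{V}\oper{S}$ be the polar decomposition of such a matrix with $b(n+1)$ rows. By rotational invariance, $\oper{V}$ is independent of $\oper{S}$, and $\E\oper{S}$ is a multiple $\alpha$ of the identity, with $\alpha\geq\sqrt{b}(\sqrt{n+1}-1)$. Averaging over $\oper{S}$ and using convexity,
\begin{equation}
\alpha^2\,\E\max_\beta\|\oper{R}_\beta\oper{V}\|^2\leq\E\max_\beta\|\oper{R}_\beta\oper{X}\|^2 .
\label{eq:jensen}
\end{equation}
If $\kappa_\beta$ is the rank of $\oper{R}_\beta$, then $\|\oper{R}_\beta\oper{X}\|\leq\sqrt{\kappa_\beta}+\sqrt{b}+|Y_\beta|$, with $\E Y_\beta^2\leq1$. There are $b$ blocks, so $\E\max_\beta Y_\beta^2\leq b$. Each $\kappa_\beta$ is binomial with mean $b$ and variance at most $b$, so
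\begin{equation}
\E\max_\beta\kappa_\beta\leq b+\Big(\sum_\beta{\rm Var}\,\kappa_\beta\Big)^{1/2}\leq2b .
\end{equation}
By the Minkowski inequality, the right side of Eq.~\eqref{eq:jensen} is at most $(2+\sqrt2)^2b<12b$. Hence some fixed $\oper{V}$ has $1-\E\lambda\leq12/(\sqrt{n+1}-1)^2$. For three factors and two photons,
\begin{equation}
P\geq1-\frac{72}{(\sqrt{n+1}-1)^2},\qquad N=6dn(n+1).
\label{eq:linear}
\end{equation}
An exact gate $\oper{G}$ with failure probability $\epsilon$ thus takes $O(d/\epsilon^2)$ ancilla photons.

\subsection{Preparation of the ancilla}

No nonlinear medium is needed for the state \eqref{eq:ancilla}. Each pair $(A_t,B_t)$ holds exactly one photon, and is a dual-rail qubit. The state $\sum_sc_s\ket{s}_{AB}$ results from a rotation of the first qubit, followed by a rotation of each qubit controlled by its predecessor. Since $s_j$ is a sum of qubit values, $e^{i\bm{s}\cdot\Phi\bm{s}'}$ is a product of two-qubit phase gates. Thus $\ket{\chi}$ is the output of a circuit with $O(N^2)$ gates.

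The output of any qubit circuit can be produced exactly, as a heralded dual-rail state, by growing a cluster state with linear optics and measuring all but the output qubits. The expected number of single photons consumed is polynomial in the size of the circuit \cite{nielsen04,browne05}. This preparation does not involve the input photons.

\section{Bounds on the number of ancilla photons}
\label{sec:bounds}

\subsection{Arbitrary linear-optical gates}

Consider any device made of passive linear elements and photon counters, with unlimited feed forward. Its ancilla is independent of the input, occupies other modes, and contains at most $N$ photons in all. It may accept any set of detection records, with any nonzero probability. Let $F$ be its fidelity with $\oper{G}$, conditioned on acceptance, when each input is maximally entangled with a reference system. We will show that
\begin{equation}
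F\leq\frac{2(N+1)}{d}.
\label{eq:Fbound}
\end{equation}
This is a robust version, for gates, of the rank argument for measurements in Refs.~\cite{calsamiglia02,rimock25}.

We may treat discarded photons as counted, and decompose the ancilla into pure states. We may also post-select on one photon in each output beam, which can only raise $F$. Each accepted record then has a Kraus operator $\oper{K}$, and
\begin{equation}
F=\frac{\sum_{\oper{K}}|\Tr\,\oper{G}^\dagger\oper{K}|^2}{d^2\sum_{\oper{K}}\|\oper{K}\|_2^2},
\label{eq:F}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Along a given record the device is a fixed interferometer, in which at most $N$ photons are detected. Propagate the modes in which they are detected back to the input. Let $\Lambda_1$ and $\Lambda_2$ project onto the states of the two inputs that are orthogonal to all these modes, and let $\Lambda=\Lambda_1\otimes\Lambda_2$. Each factor has rank at least $d-N$, so $1-\Lambda$ has rank at most $2Nd$.

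The creation operators of $\Lambda_1\ket{\psi}$ and $\Lambda_2\ket{\phi}$ commute with the annihilation operators of the detected photons. Only the ancilla supplies these photons, and since just two photons remain, it supplies no others. The output is therefore a product of two creation operators acting on the vacuum. With one photon in each beam it has two terms, according to which photon goes where. Thus $\oper{K}\Lambda\ket{\psi,\phi}$ has Schmidt rank at most two.

Now let all the amplitudes of $\ket{\psi}$ and $\ket{\phi}$ have modulus $d^{-1/2}$, with independent uniform phases. The matrix $d^{-1/2}e^{i\xi_j\xi_l}$ is unitary, so $\oper{G}\ket{\psi,\phi}$ is maximally entangled. Its overlap with a unit vector of Schmidt rank two is at most $\sqrt{2/d}$. The average of $\ket{\psi,\phi}\bra{\psi,\phi}$ is $1/d^2$ times the identity, which gives
\begin{align}
|\Tr\,\oper{G}^\dagger\oper{K}\Lambda|&\leq d^2\sqrt{2/d}\;\E\|\oper{K}\Lambda\ket{\psi,\phi}\|\nonumber\\
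&\leq\sqrt{2d}\,\|\oper{K}\Lambda\|_2 .
\end{align}
For the remainder, the rank of $1-\Lambda$ gives
\begin{equation}
|\Tr\,\oper{G}^\dagger\oper{K}(1-\Lambda)|\leq\sqrt{2Nd}\,\|\oper{K}(1-\Lambda)\|_2 .
\end{equation}
Adding the two and using the Cauchy-Schwarz inequality, $|\Tr\,\oper{G}^\dagger\oper{K}|^2\leq2d(N+1)\|\oper{K}\|_2^2$. With Eq.~\eqref{eq:F}, this proves Eq.~\eqref{eq:Fbound}. In particular, an exact gate needs $N\geq d/2-1$, so the dependence on $d$ in Eq.~\eqref{eq:linear} is optimal.

The argument did not use the shape of the modes $\ket{j}$, and it extends to the CV gate. Replace the pixel states by narrow spots, proportional to $\cos[\pi(x-\xi_j)/w]$ for $|x-\xi_j|\leq w/2$, with $w=1/(4L)$. Any state of these $d$ spots has
\begin{equation}
\langle\oper{x}^2+\oper{p}^2\rangle\leq L^2+\pi^2/w^2<250\,d .
\end{equation}
On spots $j$ and $l$ we have $|x_1x_2-\xi_j\xi_l|\leq Lw=1/4$, so $\oper{CZ}$ differs from $\oper{G}$ by at most $1/4$ in norm on their span. Take $d=\lfloor W/250\rfloor$. A device whose accepted output has error $\delta\leq1/4$ for all states obeying Eq.~\eqref{eq:W} then has $F\geq1/2$. By Eq.~\eqref{eq:Fbound}, $N\geq d/4-1$, and so
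\begin{equation}
N\geq W/1000-2 .
\label{eq:cvlower}
\end{equation}
Eqs.~\eqref{eq:cvupper} and \eqref{eq:cvlower} show that, at any fixed error $\delta\leq1/4$, the optimal number of ancilla photons for $\oper{CZ}$ is $\Theta(W)$.

\subsection{Fixed analyzers}

Sharper bounds hold when a photon in $\mathcal{H}_d$, which we call the signal, is first sent into a \emph{fixed analyzer}. By this we mean a fixed passive interferometer, all of whose outputs are counted. At most $M-1$ other photons enter it, in modes orthogonal to $\mathcal{H}_d$. Their state $\ket{\varphi}$ is independent of the signal, but may be entangled with outside systems. What is done afterwards is unrestricted. The multiport system is of this type, and so is every fusion measurement.

The counters reveal the total photon number, so we first suppose that it is exactly $M$. List the detections in a uniformly random order, $\bm{k}=(k_1,\dots,k_M)$, and let $\ket{k}$ be detector mode $k$ propagated back to the input. For the signal state $\ket{u}$, the $M$ photons have the symmetric wave function
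\begin{equation}
\ket{\Psi_u}=\frac{1}{\sqrt{M}}\sum_{i=1}^M\ket{u}_i\ket{\varphi}_{{\rm not}\;i}.
\label{eq:sym}
\end{equation}
The probability of the list is $\|\langle\bm{k}|\Psi_u\rangle\|^2\equiv\bra{u}\oper{E}_{\bm{k}}\ket{u}$, which defines positive operators $\oper{E}_{\bm{k}}$ on $\mathcal{H}_d$.

Fix an integer $t\leq\min(d-1,M)$. Let $\oper{Q}_{\bm{k}}$ project onto a subspace of $\mathcal{H}_d$ of dimension $d-t$ that is orthogonal to $\ket{k_1},\dots,\ket{k_t}$, and is chosen as a function of these $t$ entries only. A vector orthogonal to all detections but one was used for $M=d$ in Ref.~\cite{ustun26}. In general many terms of Eq.~\eqref{eq:sym} survive, and we must control their interference.

Take a unit vector $\ket{u}$ in this subspace, and sum its probability over $k_{t+1},\dots,k_M$. The result is $\|\langle k_1,\dots,k_t|\Psi_u\rangle\|^2$. The terms $i\leq t$ of Eq.~\eqref{eq:sym} vanish. The other $M-t$ terms are mutually orthogonal, since photon $i$ lies in $\mathcal{H}_d$ in term $i$ and is orthogonal to $\mathcal{H}_d$ in the others. The sum is thus zero for $t=M$, and otherwise
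\begin{equation}
\sum_{k_{t+1},\dots,k_M}\bra{u}\oper{E}_{\bm{k}}\ket{u}=\frac{M-t}{M}\,\|\langle k_1,\dots,k_t|\varphi\rangle\|^2 .
\end{equation}
Summing over a basis of the subspace, and then over $k_1,\dots,k_t$, we obtain
\begin{equation}
\sum_{\bm{k}}\Tr\,\oper{E}_{\bm{k}}\oper{Q}_{\bm{k}}\leq(d-t)\left(1-\frac{t}{M}\right),
\label{eq:key}
\end{equation}
with equality for exactly $M$ photons. The inequality also covers smaller photon numbers. Its right side increases with $M$, and lists shorter than $t$ contribute zero if $\oper{Q}_{\bm{k}}$ is taken orthogonal to all their entries.

Eq.~\eqref{eq:key} says that the counters always learn something about the signal. In an exact teleportation or gate, the probability $p_{\bm{k}}$ of obtaining $\bm{k}$ and succeeding is independent of the signal. Then $p_{\bm{k}}\leq\bra{u}\oper{E}_{\bm{k}}\ket{u}$ for every unit vector $\ket{u}$. Setting $t=d-1$ gives
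\begin{equation}
P\leq\sum_{\bm{k}}\lambda_{\min}(\oper{E}_{\bm{k}})\leq1-\frac{d-1}{M}
\label{eq:exactbound}
\end{equation}
for $M\geq d-1$, where $\lambda_{\min}$ is the least eigenvalue. For smaller $M$, $P=0$.

Now consider a deterministic operation. Let the signal be maximally entangled with a reference $R$, whose unnormalized state given $\bm{k}$ is $\oper{E}_{\bm{k}}^T/d$. By Eq.~\eqref{eq:key}, $R$ passes the test $\oper{Q}_{\bm{k}}^T$ with probability at most $(1-t/d)(1-t/M)$. Later operations on the other systems cannot change this probability.

Suppose that these operations restore the maximally entangled state with fidelity $F$. Projecting onto that state and normalizing moves the total state by at most $\sqrt{1-F}$ in trace distance. It leaves $R$ maximally mixed and uncorrelated with $\bm{k}$, so that the test is passed with probability $1-t/d$. Comparing the two probabilities, $\sqrt{1-F}\geq t(d-t)/(dM)$. For $t=\lfloor d/2\rfloor\leq M$, this is at least $2d/(9M)$.

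For a two-photon gate we count the second input among the other photons, so that $M=N+2$. Applying the ideal inverse gate restores the signal with at least the fidelity of the gate. Hence, for $N+2\geq d/2$,
\begin{equation}
\delta\geq1-F\geq\frac{4d^2}{81(N+2)^2}.
\label{eq:heis}
\end{equation}
This matches Eq.~\eqref{eq:deterr} up to a constant. Among deterministic gates that begin with a fixed analyzer, ours has the optimal scaling in both $d$ and $N$.

\section{One-way computation with linear optics}
\label{sec:cluster}

A CV cluster state is obtained by applying $\oper{CZ}$ along the edges of a graph \cite{menicucci06}. With the multiport system, all edges can be made at once. For $\nu$ photons, give each its own set of ancilla modes, and replace the phase in Eq.~\eqref{eq:ancilla} by the sum of $\bm{s}_\mu\cdot\Phi\bm{s}_{\mu'}$ over the edges $(\mu,\mu')$. Eq.~\eqref{eq:phase} applies to each edge, while each photon undergoes the channel \eqref{eq:dephase} only once. On the pixel space, any graph is thus produced deterministically with $\nu dn$ ancilla photons and error at most $\nu\pi^2/(n+1)^2$, whatever the number of edges.

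\subsection{Fusion of two photons}

Clusters can also be joined by fusion \cite{browne05}, which needs no switching of the measured photons. Let each input be maximally entangled with a partner. The fusion succeeds if it leaves the partners in a known maximally entangled state \cite{ustun25,ustun26}.

We take the state \eqref{eq:ancilla} with the amplitudes \eqref{eq:tilt} and $\Phi_{jl}=\xi_j\xi_l$, and omit the $B$ modes from every term. This pure state has at most $N=2dn$ photons. It can be obtained offline from $\ket{\chi}$ by an adaptive homodyne measurement of each $B$ mode, which projects it onto $\ket{0}+e^{i\theta}\ket{1}$ with a known $\theta$ \cite{ralph05}.

We send the inputs through their multiports, and accept the same outcomes as in section \ref{sec:exact}. The calculation of section \ref{sec:multiport} shows that an accepted record has the amplitude
\begin{equation}
g\,e^{i\theta_j}e^{i\theta'_l}e^{i\xi_j\xi_l}
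\end{equation}
on the input $\ket{j,l}$. The phases $\theta_j$ and $\theta_l'$ are known, and the constants $|g|^2$ sum to the probability $P$ of Eq.~\eqref{eq:P}. This matrix is proportional to a unitary, so the partners are left maximally entangled, and the record has probability $|g|^2$. If the inputs are position copies of two cluster nodes, $\ket{j}\rightarrow\ket{j}\ket{j}$, the effect is the edge $\oper{G}$ between the nodes, up to known single-photon phases.

Eq.~\eqref{eq:Pbound} now gives the upper bound in Eq.~\eqref{eq:summary}. This fusion uses more than the minimal number of photons, but the gain is rapid. By Eq.~\eqref{eq:P},
\begin{equation}
P\geq e^{-2}(d+1)^{-4d/N}.
\end{equation}
Already $N=4d$ improves the scaling $1/d^2$ of Refs.~\cite{bharos25,ustun25} to $1/d$. With $N=2d\lceil\log_2(d+1)\rceil$ we have $q\geq1/2$, and $P\geq1/(4e)$ in every dimension.

For the lower bound, consider any fixed interferometer with at most $N$ ancilla photons, which we may take to be in a pure state. Regard the first input as the signal, so that $M=N+2$. Its partner is left in the unnormalized state $\oper{E}_{\bm{k}}^T/d$. On success this state is proportional to the identity, and the record has probability $\lambda_{\min}(\oper{E}_{\bm{k}})$. Eq.~\eqref{eq:exactbound} then gives, for $N\geq d-2$,
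\begin{equation}
P_{\rm fusion}\leq1-\frac{d-1}{N+2}.
\label{eq:fusion}
\end{equation}
As in Ref.~\cite{ustun26}, local filtering of the partners does not help. A pure state of two $d$-level systems can be made maximally entangled with probability at most $d$ times its least squared Schmidt coefficient \cite{vidal99}, so each record still contributes at most $\lambda_{\min}(\oper{E}_{\bm{k}})$.

For $N=d-2$, Eq.~\eqref{eq:fusion} reduces to the bound $1/d$ of Ref.~\cite{ustun26}. For $d=2$ it applies to every unambiguous Bell measurement with equally likely Bell states, and gives $1-1/(N+2)$. This is the bound of Ref.~\cite{calsamiglia01} when $N=0$, and it equals the success probability of Grice's analyzers \cite{grice11} for $N=2,6,14,\dots$. Those analyzers are therefore exactly optimal, over all ancilla states with at most $N$ photons and all fixed passive interferometers.

\section{Discussion and Conclusions}
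\label{sec:conc}

In the spatial DOF of photons, the single-photon gates need no ancillas, however many modes are used. We have found that the two-photon gate can also be performed with linear optics, deterministically and to any accuracy, but at a cost proportional to the number of modes. Neither feed forward nor post-selection removes this cost. The derivations depend only on the mode structure, so they apply equally to time and frequency \cite{fabre22}.

Some questions remain open. The two sides of Eq.~\eqref{eq:summary} differ by a factor of order $\ln d$. Section \ref{sec:linear} removes this factor at fixed failure probability, but it uses feed forward. Eqs.~\eqref{eq:exactbound} and \eqref{eq:heis} are proved only for fixed analyzers, and we do not claim that the power of $\delta$ in Eq.~\eqref{eq:cvupper} is optimal. None of our lower bounds covers active elements such as squeezers. The lower bounds hold all the more for the total number of photons consumed, but for the offline preparation we have shown only a polynomial upper bound. Finally, we have not treated loss, and the entangled ancillas required for large $d$ are far beyond present experiments.

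In conclusion, universal CV quantum computation with the spatial DOF of photons needs no nonlinear medium for its gates, and the size of the ancilla that replaces it is set by the phase-space area of the photons.

\end{document}
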